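\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usetikzlibrary{arrows.meta,shapes.geometric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Unfair}{\mathrm{Unfair}}
\newcommand{\Mem}{\operatorname{Mem}}
\newcommand{\Bell}{\operatorname{Bell}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\toss}{\mathrm{toss}}
\newcommand{\ovr}{\mathrm{ovr}}
\newcommand{\PNP}{\mathrm P^{\mathrm{NP}}}
\newcommand{\FPNP}{\mathrm{FP}^{\mathrm{NP}}}
\newcommand{\lo}{\mathsf{lo}}
\newcommand{\hi}{\mathsf{hi}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\nega}{\mathsf{neg}}
\title{Optima under Sure Constraints:\\ Classification and Tight Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

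\begin{abstract}
A controller in a stochastic game may have to satisfy a hard condition on
every possible play while maximizing the probability of a soft one.
Yamauchi and Tei classified three requests about such games: meeting a
threshold, attaining the optimum, and computing it. Their theorem covers
Streett conditions and pure finite controllers. We classify the three
requests for all 25 pairs of fixed-index parity, parity, Streett, Rabin and
Emerson--Lei conditions, for pure or randomized strategies with finite or
unbounded memory. Two parity conditions already make attainment
$\PNP$-complete and the exact value $\FPNP$-complete. A Rabin condition
paired with a parity condition makes every request complete for polynomial
space. Parity paired with fixed-index parity is equivalent to simple
stochastic games. The upper bounds remove the sure constraint by polynomial
reductions to ordinary games.

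We also determine, up to a factor polynomial in the number $n$ of vertices,
the worst-case memory needed to attain an optimum under a Muller constraint.
It is $\bigl((1+o(1))\,n/(e\ln n)\bigr)^n\,Q\,(1+\log R)$, where $Q\ge2$
bounds the product of the chance denominators and $R$ the reward denominator.
The previous upper bound had arena factor $n^{(2+o(1))n}$, and the previous
lower bounds were for fixed $n$.
\end{abstract}

\section{Introduction}
Optimization under a sure constraint raises three separate questions. One
may ask whether a given probability can be guaranteed, whether some strategy
achieves the best guarantee, or what that best guarantee is. In each case Max
must satisfy a hard condition on every play that can occur, however unlikely.
He is paid the probability of a soft condition against an adversary, Min.

\begin{figure}[ht]\centering
\begin{tikzpicture}[>=Stealth,every node/.style={minimum size=7mm}]
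\node[draw,dashed,rounded corners] (a) at (-2.2,0) {$a$};
\node[draw] (s) at (0,0) {$s$};
\node[draw,circle] (t) at (2.2,0) {$t$};
\node[draw,diamond] (c) at (4.6,0) {$c$};
\node[draw,dashed,rounded corners] (r) at (7,0) {$r$};
\node[draw,circle,double] (b) at (2.2,-1.4) {$\bot$};
\draw[->] (s)--(a); \draw[->] (s)--(t);
\draw[->] (t)--node[below]{try}(c);
\draw[->] (t)--node[left]{stop}(b);
\draw[->] (c)--node[above]{$1/2$}(r);
\draw[->] (c) to[bend right=35] node[above]{$1/2$} (t);
\end{tikzpicture}
\caption{A retry. Min owns $s$, Max owns $t$, and $c$ is a coin. The entries
$a$ and $r$ have attained values $\alpha$ and $\rho>0$. The hard condition
forbids visiting $t$ infinitely often. The sink $\bot$ satisfies the hard
condition and violates the soft one.}\label{fig:retry}
\end{figure}

Figure~\ref{fig:retry} separates the second question from the third. Retrying
forever has probability zero but is still forbidden. Max must therefore stop
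after some number $N$ of failures, and gets at most $(1-2^{-N})\rho$ from $t$.
The value at $s$ is $\min\{\alpha,\rho\}$, and it is attained exactly when
$\alpha<\rho$. Memory matters as well: even without Min, the value can be zero
for finite controllers and one for general strategies~\cite{BRR17}.

Yamauchi and Tei~\cite{YT26} showed that, for Streett conditions and pure
finite controllers, the three questions are coNP-complete, $\PNP$-complete and
$\FPNP$-complete. They also bounded the memory of an attaining controller.
They did not settle attainment and exact values for parity conditions,
randomized or unbounded strategies under a sure constraint, or the optimal
dependence of memory on the arena.

\paragraph*{Two main contributions.}
Theorem~\ref{thm:class} classifies the three questions for every pair of five
standard formats of conditions, with no restriction on the type of strategy.
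The answer depends only on the unordered pair of formats. The reason is
Theorem~\ref{thm:remove}: each question reduces to ordinary stochastic games
whose objective is a conjunction of conditions in the same two formats.

Theorem~\ref{thm:memory} gives the worst-case memory for attainment in all
three parameters at once. Up to a polynomial in $n$, it is the product of the
arithmetic factor of~\cite{YT26} and the memory of chance-free Muller games on
$n$ vertices. We show that the latter grows like the Bell numbers.

\paragraph*{Closest prior settings.}
Sure parity with a probability threshold was solved for Markov decision
processes (MDPs) in~\cite{BRR17}. For games, the qualitative problems with two
parity conditions are coNP-complete~\cite{CP19}. Doyen and
Guha~\cite{DG26} gave a recursive algorithm for sure and almost-sure parity,
and asked about general thresholds. For pure finite controllers, \cite{YT26}
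contains the Streett classification, its hardness with one side B\"uchi or
coB\"uchi, and coNP-completeness of thresholds for two parity conditions. With
one index fixed, it gives membership in $\mathrm{NP}\cap\mathrm{coNP}$ and
hardness for simple stochastic games. Those cases of our theorem are not new,
although our upper bounds are proved differently.
Appendix~\ref{app:credit} lists the techniques that we borrow.

\section{Model and requests}
An \emph{arena} is a finite directed graph without dead ends whose vertex set
$V$ is divided among Max, Min and chance. Each chance vertex carries a
\emph{row} of positive rational probabilities on its successors, written in
binary. A (Muller) \emph{condition} is a family of nonempty subsets of $V$. A
play satisfies it if the set of recurring vertices belongs to the family. For
$C\subseteq V$, the condition $\Inf(C)$ says that some vertex of $C$ recurs,
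and $\Fin(C)$ is its negation. We use five input formats.
\begin{itemize}
\item \emph{Parity}: the largest recurring priority is even.
\item \emph{Fixed index}: parity with priorities in $\{0,\dots,d\}$, for a
constant $d\ge1$.
\item \emph{Streett}: $\bigwedge_j(\Fin(E_j)\vee\Inf(F_j))$. Visits to $E_j$
are \emph{requests} and visits to $F_j$ are \emph{responses}.
\item \emph{Rabin}: $\bigvee_j(\Inf(E_j)\wedge\Fin(F_j))$.
\item \emph{Emerson--Lei} (EL): any Boolean formula over atoms $\Inf(C)$.
\end{itemize}
A \emph{game} $G$ is an arena with a hard condition $A$ and a soft condition $B$.

A \emph{strategy} maps histories to distributions on successors. A
\emph{controller} is a Max strategy given by finitely many \emph{modes}, an
initial mode for each start, a move for each mode and Max vertex, and a mode
update for each mode and observed edge. All three choices may be random, and
Min does not see the mode. \emph{Pure} means that nothing is random. Min may use
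any strategy; pure ones give the same infima.

A history is \emph{supported} by a Max strategy $\sigma$ if it has positive
probability against some Min strategy. A play is supported if all its prefixes
are. We call $\sigma$ \emph{sure} if all supported plays satisfy $A$. Its
\emph{guarantee} from $s$ is $\inf_\tau\Pr_s^{\sigma,\tau}[B]$. Let $W$ be the set
of vertices that have a sure strategy.

In the \emph{finite regime} Max uses controllers, and in the \emph{unbounded
regime} he uses all strategies. In either regime, $I(s)$ is the set of reals $q$
such that some sure strategy has guarantee at least $q$, and $v(s)=\sup I(s)$.
We write $v^\fin$ and $v^\infty$ when the regime matters. The requests are:
\begin{itemize}
\item \textsc{Threshold}: given a rational $q$, is there a sure strategy with
guarantee $\ge q$ (or, in the strict version, $>q$)?
\item \textsc{Own-Attain}: is $v(s)\in I(s)$?
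\item \textsc{Exact-Value}: given $s\in W$, output $v(s)$ as a reduced fraction.
\end{itemize}
The decision problems are false outside $W$. Functions are compared by
polynomial metric reductions, which make one call and then decode its
answer~\cite{Kre88}. We write SSG for the problem of deciding whether a simple
stochastic game has value above $1/2$~\cite{Con92}.

\begin{theorem}[Three requests for all pairs of formats]\label{thm:class}
In each regime, randomization does not change $I(s)$. The following table holds
in both regimes.
\begin{center}\upshape
\begin{tabular}{@{}lccccc@{}}\toprule
hard $\backslash$ soft & fixed index & parity & Streett & Rabin & EL\\\midrule
fixed index & SSG & SSG & coNP & NP & PSPACE\\
parity & SSG & coNP & coNP & PSPACE & PSPACE\\
Streett & coNP & coNP & coNP & PSPACE & PSPACE\\
Rabin & NP & PSPACE & PSPACE & PSPACE & PSPACE\\
EL & PSPACE & PSPACE & PSPACE & PSPACE & PSPACE\\\bottomrule
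\end{tabular}
\end{center}
\begin{enumerate}
\item In an NP or coNP cell, both versions of \textsc{Threshold} are complete
for that class, \textsc{Own-Attain} is $\PNP$-complete, and \textsc{Exact-Value}
is $\FPNP$-complete.
\item In a PSPACE cell, the decision problems are PSPACE-complete, and
\textsc{Exact-Value} is complete for polynomial-space functions with polynomial
output length.
\item In an SSG cell, every request is polynomial-time Turing equivalent to SSG.
\end{enumerate}
\end{theorem}

\section{Why the conjunction decides the complexity}
\subsection{Removing the sure constraint}\label{sec:remove}
A \emph{subarena} is a nonempty set $X$ that contains all successors of its chance
vertices and some successor of each other vertex. It induces a game $G|X$. Sure
strategies never leave $W$, and neither Min nor chance can leave it. So we may
replace $G$ by $G|W$. Call a game \emph{feasible} if $W=V$. A strategy is
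\emph{SAS} if it is sure and has guarantee one. The \emph{ordinary value} of a
condition is its usual value, without a sure constraint.

We use three derived games of polynomial size. The first is a chance-free game
$D(G)$ with a soft condition $B'$ in the format of $B$
(Appendix~\ref{app:forecast}). Each chance vertex becomes a Max vertex leading to
a small gadget, at the end of which Min picks the successor.

The \emph{toss game} $G^\toss$ extends $D(G)$. At a former chance vertex, Max may
bypass the gadget and move to a new chance vertex that carries the original row.
Let $T$ be the set of these new vertices.

The \emph{override game} $G^\ovr$ gives the choice to Min instead. At a former
chance vertex she either moves to a new vertex carrying the row, or passes through
a new vertex in a set $O$ and picks the successor herself.

Finally, call $u:V\to[0,1]$ a \emph{Bellman solution} if $u(x)$ is the maximum,
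minimum or row average of $u$ over the successors of $x$, according to the owner
of $x$. The game $K_u$ keeps all rows and those player edges that preserve $u$.
Its hard condition is $A$ and its soft condition is $B\vee\Inf(u^{-1}(0))$.

\begin{theorem}[Reduction to ordinary games]\label{thm:remove}
The following hold for arbitrary conditions $A,B$, whether or not Max may randomize.
\begin{enumerate}
\item An SAS controller from $s$ exists iff Max wins $A\wedge B'$ from $s$ in
$D(G)$. An SAS strategy from $s$ exists iff $A\wedge(B\vee\Inf(O))$ has ordinary
value one at $s$ in $G^\ovr$.
\item If $G$ is feasible, then $v^\fin$ is the ordinary value of
$A\wedge B'\wedge\Fin(T)$ in $G^\toss$, and $v^\infty$ is the ordinary value of
$A\wedge B$ in $G$.
\item If $G$ is feasible, then in either regime $v(s)$ is attained iff $K_v$ has
an SAS strategy of that regime from $s$.
\end{enumerate}
\end{theorem}

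For pure controllers, part~3 is \cite[Theorem~B.1]{YT26}. The toss game expresses
what finite memory can do with chance. A controller may rely on actual
probabilities for a finite time. After that, it must satisfy the hard condition
against adversarial outcomes and the soft one against fair outcomes. No opponent
has to be fixed in this argument, so it also applies when Min needs memory.

\subsection{One value holds a sequence of answers}
The lower bounds store the answers $b_1,\dots,b_m$ to adaptive queries in a vertex
of value $0.b_1\dots b_m$ in binary. Each query is a repeated game on clauses and
literals. Its winning condition is the conjunction of a Rabin and a parity
condition. For existential queries, one player's condition is the conjunction of
two parity conditions. Either conjunct can be declared hard. A final retry, as in
Figure~\ref{fig:retry}, turns the last bit into a question of attainment.

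\section{Memory for attainment}
Here $A$ is any Muller condition, and the soft condition is replaced by a rational
reward in $[0,1]$ that depends on the set of recurring vertices. Guarantees are
worst-case expected rewards, and we work in the finite regime.

Consider games with at most $n$ vertices in which the product of the rows' least
common denominators is at most $Q$, and the rewards have a common denominator at
most $R$. Let $\Mem(n,Q,R)$ be the least $M$ such that each of them has a pure
controller with $M$ modes that is sure from all of $W$ and attains the value
wherever a pure controller can. Let $\mu(n)$ be the least number of modes that
lets a pure controller win, from every vertex of Max's winning region, in any
chance-free Muller game with at most $n$ vertices.

\begin{theorem}[Tight memory]\label{thm:memory}
There are absolute constants $c,C>0$ such that, for all large $n$ and all $Q\ge2$
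and $R\ge1$,
\[
 c\,n^{-7}\;\le\;\frac{\Mem(n,Q,R)}{\mu(n)\,Q\,(1+\log R)}\;\le\;C\,n^{3}.
 \qquad\text{Moreover,}\qquad
 \mu(n)=\Bigl(\frac{(1+o(1))\,n}{e\ln n}\Bigr)^{n}.
\]
The lower bound holds for a single start, even for randomized controllers.
\end{theorem}

For the upper bound, we show that an SAS controller exists exactly when Max wins a
chance-free Muller game on the \emph{same} graph. This replaces the factor
$n\,n!\,(2n+1)^{n+1}$ in the construction of~\cite{YT26} by $\mu(n)$. For the lower
bound, Min may interrupt a hardest Muller game to demand a trial. Max must count
the trials, and he needs a separate copy of his winning strategy for each count.

\section{Consequences and scope}
Unless $\mathrm{NP}=\mathrm{coNP}$, attainment is harder than a threshold in every
NP and coNP cell, including the cell of two parity conditions. In the SSG cells,
any algorithm for simple stochastic games transfers with polynomial overhead. This
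includes the quasipolynomial algorithm announced in~\cite{OAI26}.

The classification is for Boolean soft conditions. The memory theorem leaves a
polynomial gap, and the arithmetic part of its upper bound is taken
from~\cite{YT26}. We do not give an efficient synthesis algorithm.
Table~\ref{tab:guide} locates the proofs.

\begin{table}[ht]\centering
\caption{Where each claim is proved.}\label{tab:guide}
\begin{tabular}{@{}ll@{}}\toprule
Claim & Proof\\\midrule
Theorem~\ref{thm:remove}, part 1 & Lemmas~\ref{lem:fair}--\ref{lem:override}\\
Theorem~\ref{thm:remove}, part 2 & Lemmas~\ref{lem:vinf}--\ref{lem:exact}\\
Theorem~\ref{thm:remove}, part 3 & Lemma~\ref{lem:endpoint}\\
Theorem~\ref{thm:class} & Appendices~\ref{app:upper} and~\ref{app:lower}\\
Theorem~\ref{thm:memory} & Appendix~\ref{app:memory}, using Lemma~\ref{lem:fair}\\\bottomrule
\end{tabular}
\end{table}

\appendix
\section{Products and ordinary games}\label{app:base}
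\paragraph*{Formats.}
Every format is closed under $\Psi\mapsto\Psi\vee\Inf(C)$ and
$\Psi\mapsto\Psi\wedge\Fin(C)$; a fixed index grows by a constant. So we can add
sinks with any truth values. The sink $\top$ satisfies $A$ and $B$, and the sink
$\bot$ satisfies only $A$. Unless stated otherwise, other auxiliary vertices have
priority zero and lie in none of the defining sets.

\paragraph*{Residuals.}
Let $g(h)$ be the guarantee of the residual of a Max strategy after a supported
history $h$. It is the minimum of the next values of $g$ at a Min vertex, and their
average elsewhere. Residuals of sure strategies are sure. Residuals of controllers
are controllers, obtained by conditioning the mode on $h$, and purity is preserved.
Conversely, strategies for the successors of a vertex can be combined. Hence, in a
feasible game, the value is a Bellman solution in each regime, for pure and for
randomized Max. Ordinary values are Bellman solutions too.

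\paragraph*{Products.}
The \emph{product} of a controller is the graph of reachable pairs (vertex, mode),
with all transitions that can occur. Its infinite paths project to supported plays.
For a pure controller, an \emph{end component} is a strongly connected subgraph that
contains all edges leaving its Max and chance states. Min can stay in an end
component and make all its states recur almost surely. So if a condition has
positive guarantee at one of those states, the component satisfies it. A play is
\emph{fair} if each recurring chance state of the product takes each of its edges
infinitely often. Almost every play is fair, and the recurring states and edges of a
fair play form an end component.

\begin{lemma}[Alarms]\label{lem:alarm}
For a pure controller and $\epsilon>0$ there is a set of histories, called alarms,
such that every supported play without an alarm is fair, and an alarm has
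probability at most $\epsilon$ against every Min strategy.
\end{lemma}
\begin{proof}
Let the product have $N$ chance edges, each of probability at least $p>0$. For each
of them, cut the visits to its source into consecutive blocks. Give block $i\ge1$ a
length $\ell_i$ with $(1-p)^{\ell_i}\le2^{-i}\epsilon/N$. Raise an alarm when a block
ends without that edge having been taken, and apply the union bound.
\end{proof}

\paragraph*{Cited facts.}
For a condition $\Psi$, the \emph{children} of a set $S$ are its maximal nonempty
subsets on which $\Psi$ has the opposite truth value. Put $m(S)=1$ if there are none.
Otherwise $m(S)$ is the sum of $m$ over the children if $S\in\Psi$, and the maximum
if $S\notin\Psi$.
\begin{description}
\item[(O1)] In an ordinary stochastic Muller game, both players have pure
finite-memory optimal strategies, and $m(V)$ modes suffice for Max
\cite{DJW97,Cha12}. In particular, pure sure controllers exist on all of $W$. We call
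them \emph{fallbacks}.
\item[(O2)] A player with a Rabin objective has a pure positional optimal strategy.
In an MDP, the union of the end components satisfying a Streett condition is
computable in polynomial time~\cite{CAH05}. Hence so is the maximal probability of a
disjunction of Streett conditions.
\item[(O3)] Chance-free EL games are solvable in polynomial space~\cite{HD05}.
\item[(O4)] Computing the values of stochastic parity games is polynomial-time Turing
equivalent to SSG~\cite{CH08,AM09}. A deterministic monitor of polynomial size turns
the conjunction of a parity and a fixed-index condition into one parity condition
\cite[Section~3]{DG26}.
\end{description}

\section{The qualitative tests}
A \emph{region} is a nonempty set $X$ in which every vertex has a successor in $X$.
For nonempty $Y\subseteq X$, let $X\ominus Y$ consist of the vertices of $X$ from which
Max cannot force a visit to $Y$, when all moves stay in $X$ and chance is adversarial.
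This set is empty or a smaller region, and Max has no edge from it to the rest of $X$.
Given strategies on $X\ominus Y$, Max \emph{approaches} $Y$ by following them while the
play is in $X\ominus Y$, and forcing a visit to $Y$ afterwards.

\subsection{Controllers and a game on the same graph}
Let $\Unfair=\bigvee(\Inf(\{x\})\wedge\Fin(\{y\}))$, over all chance edges $x\to y$.
Put $\Phi=A\wedge(B\vee\Unfair)$.

\begin{lemma}[Fairness game]\label{lem:fair}
A possibly randomized SAS controller from $s$ exists iff Max wins $\Phi$ from $s$ when
Min owns the chance vertices. Every pure controller that wins this game is SAS.
\end{lemma}
\begin{proof}
A controller that wins $\Phi$ is sure. It is SAS because $\Unfair$ has probability zero.

Conversely, fix an SAS controller. Say that a set $C$ of product states \emph{covers} a
region $X$ if $C$ projects onto $X$ and contains the target of every product edge from
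$C$ that is a Max move or leads to a vertex of $X$. The whole product covers a region
that contains $s$ and that Min and chance cannot leave. So it suffices to show, by
induction on $|X|$, that Max wins $\Phi$ from every vertex of a covered region $X$ when
all moves stay in $X$.

If $X\ominus Y$ is nonempty, the states of $C$ above it cover it, so Max wins there by
induction. Thus every play on which an approach never ends satisfies $\Phi$.

If $X\in\Phi$, Max approaches the singletons of $X$ cyclically. Either some approach
never ends, or the set of recurring vertices is $X$. He wins in both cases.

If $X\notin\Phi$, take a bottom strongly connected component (SCC) $C'$ of the graph on
$C$, with projection $Y$. Then $C'$ covers $Y$, and Min and chance have no edge from $Y$
to $X\setminus Y$. A path that tours $C'$ is supported, so $Y\in A$.

Suppose that $Y\notin\Unfair$. Then all chance successors of $Y$ lie in $X$, so $C'$ is
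closed under chance moves. Let Min follow a fixed history that can lead into $C'$, and
then choose uniformly among successors in $X$. She need not see the mode to do this. With
positive probability the set of recurring vertices is $Y$, so $Y\in B$.

Hence $Y\in\Phi$, and so $Y\ne X$. Max approaches $Y$ and then wins inside $Y$ by induction.
\end{proof}

\subsection{Keeping the format}\label{app:forecast}
We now define $D(G)$ and $B'$. If $B$ is Rabin, EL or an arbitrary condition, the gadget
is one Min vertex that picks the successor, and $B'=B\vee\Unfair$.

Suppose that $B$ is Streett, with pairs $1,\dots,k$. At a former chance vertex, Max names
an index $j\in\{0,\dots,k\}$ and a successor $y$, his \emph{forecast}. Min then picks the
successor $z$, and the play passes through a marker vertex. For $j=0$ the marker has no
effect. For $j\ge1$ and $z=y$, it is a request of pair $j$. For $j\ge1$ and $z\ne y$, it is
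a response to every pair $h$ with $F_j\subseteq F_h$. The condition $B'$ consists of the
pairs enlarged by these markers.

A parity condition is a Streett condition with nested response sets: let $E_j$ hold
priority $2j-1$, and let $F_j$ hold the even priorities $\ge2j$. The enlarged response sets
are still nested. Conversely, pairs with $F_1\supseteq\dots\supseteq F_k$ define a parity
condition. Give $x$ the largest of $0$, the numbers $2j-1$ with $x\in E_j$, and the numbers
$2j$ with $x\in F_j$. So $B'$ always has the format of $B$.

\begin{lemma}[Chance-free test]\label{lem:forecast}
Let $X$ be a subarena and $s\in X$. Then $G|X$ has an SAS controller from $s$ iff Max wins
$A\wedge B'$ from $s$ in the part of $D(G)$ over $X$.
\end{lemma}
\begin{proof}
For the first gadget this is Lemma~\ref{lem:fair}. Consider the second.

\emph{From $D(G)$ to $G$.} A pure winning controller can be run in $G|X$: compute its
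forecast and update it with the actual outcome. It is sure. Suppose that an end component
$C$ of its product violates $B$. Let $J$ be the set of $j\ge1$ such that $C$ avoids $F_j$.
Then $C$ meets $E_h$ for some $h\in J$.

In $D(G)$, let Min go to $C$ and stay there as follows. She obeys each forecast whose index
is in $J$. All her other choices follow a shortest nonempty path in $C$ to $E_h$. A marker
with index outside $J$ responds only to pairs outside $J$, so no pair of $J$ gets a
response. Either indices of $J$ are named infinitely often, or $E_h$ recurs. So some pair of
$J$ is violated, a contradiction. Hence the controller is SAS.

\emph{From $G$ to $D(G)$.} By Lemma~\ref{lem:fair}, take a pure SAS controller. Insert the
gadgets into its product, so that Max chooses only indices and forecasts. All plays satisfy
$A$. If Max does not win $B'$, then Min has a positional winning strategy $\tau$ by (O2).

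For $0\in J\subseteq\{0,\dots,k\}$, let $\Gamma_J$ be the graph on the vertices reachable under
$\tau$ in which Max names only indices from $J$. Choose $J$ minimal such that some bottom SCC $C$
of $\Gamma_J$ avoids the original sets $E_j$ for all $j\notin J$. The full index set qualifies.
Max can tour $C$, so $C$ contains a request of some pair $h$ and no response to it. Necessarily
$h\in J\setminus\{0\}$.

Since $C$ has no response to $h$, the strategy $\tau$ obeys every forecast with index $h$ in
$C$. Thus the product states in $C$ are closed under chance moves and form an end component. It
satisfies $B$ and avoids $F_h$, so it avoids $E_h$. A bottom SCC of $\Gamma_{J\setminus\{h\}}$
inside $C$ now contradicts minimality.
\end{proof}

\subsection{Unbounded memory}
\begin{lemma}[Override test]\label{lem:override}
If $G$ has an SAS strategy from $s$, then Max wins $\Omega=A\wedge(B\vee\Inf(O))$ almost surely
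from $s$ in $G^\ovr$. If he does, then $G$ has a pure SAS strategy from $s$.
\end{lemma}
\begin{proof}
Play an SAS strategy in $G^\ovr$, ignoring which steps are overrides. All plays satisfy $A$.
After any finite history, the event that no further override occurs and $B$ fails is null,
because the residual is SAS. A countable union proves the first claim.

For a region $X$, let $G[X]$ keep the player edges inside $X$ and redirect chance outcomes
outside $X$ to $\top$. Call a chance vertex of $X$ \emph{leaky} if it has such an outcome. Let
$G^\ovr[X]$ be the part of $G^\ovr$ over $X$ in which Min must override at leaky vertices and
all moves stay in $X$. Call $X$ \emph{good} if Max wins $\Omega$ almost surely from each of its
vertices in $G^\ovr[X]$. The original vertices of value one in $G^\ovr$ form a good region that
Min and chance cannot leave. So it suffices to show, by induction on $|X|$, that for good $X$
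the game $G[X]$ has a pure SAS strategy from every vertex.

A nonempty $X\ominus Y$ is good, since passing to it restricts only Min. Use its SAS strategies
to approach $Y$. The plays that stay in $X$ and never end this approach satisfy $A$, and they
violate $B$ with probability zero.

\emph{Case $X\notin A$.} Take a pure controller that wins $G^\ovr[X]$ almost surely, and a bottom
SCC of its product. This is an end component, so the set $Y$ of its original vertices is in $A$.
Hence $Y\ne X$. Min and chance have no edge from $Y$ to $X\setminus Y$, and the controller shows
that $Y$ is good. Max approaches $Y$ and then uses an SAS strategy of $G[Y]$.

\emph{Case $X\in A$.} Max plays in phases. A phase starts a pure controller that wins $G^\ovr[X]$
almost surely from the current vertex. Max runs it in $G[X]$, reporting exactly the steps at leaky
vertices as overrides, and applies Lemma~\ref{lem:alarm} with $\epsilon=1/2$. A fair play that stays
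in $X$ visits leaky vertices finitely often. It therefore ends in an end component without
overrides, and satisfies $A\wedge B$. After an alarm, Max approaches every singleton of $X$ in turn
and then starts a new phase.

A play that stays in $X$ ends in a phase without alarm, ends in an approach, or has infinitely many
phases. In the last case its set of recurring vertices is $X$. So $A$ always holds. The last case has
probability zero, so $B$ holds almost surely.
\end{proof}

\section{The values}
Throughout this appendix $G$ is feasible.

\begin{lemma}[Unbounded value]\label{lem:vinf}
For pure and for randomized Max, $v^\infty$ is the ordinary value $w$ of $A\wedge B$.
\end{lemma}
\begin{proof}
A sure strategy gives $B$ and $A\wedge B$ the same probability, so $v^\infty\le w$. Conversely, take a
pure optimal controller for $A\wedge B$ from $s$. Let $Z$ be the set of product states where its
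guarantee is zero. Against every Min strategy, $Z$ is avoided forever with probability at least $w(s)$.
Run the controller until $Z$ is reached or an alarm occurs, and then fall back. An uninterrupted play
ends in an end component outside $Z$, so it satisfies $A\wedge B$. The strategy is thus pure and sure,
with guarantee at least $w(s)-\epsilon$.
\end{proof}

A \emph{plateau} of a Bellman solution $u$ is a subarena $X$ on which $u$ has a constant value $u(X)$.
It is \emph{won} if $G|X$ has an SAS controller from some vertex. By Lemma~\ref{lem:fair}, this
controller can be taken pure. Call $u$ \emph{exact} if every plateau $X$ satisfies:
\begin{description}
\item[(P1)] if $u(X)>0$ and every Max edge leaving $X$ strictly decreases $u$, then $X$ is won;
\item[(P2)] if $u(X)<1$ and every Min edge leaving $X$ strictly increases $u$, then $X$ is not won.
\end{description}

\begin{lemma}[Uniqueness and size]\label{lem:unique}
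There is at most one exact solution. Its values are rationals of polynomial bit length.
\end{lemma}
\begin{proof}
Let $u,u'$ be exact, with $u(x)>u'(x)$ somewhere. Let $X$ be the set of vertices that maximize the pair
$(u-u',u)$ lexicographically. Averaging, first of $u-u'$ and then of $u$, shows that $X$ is closed under
chance moves. A Max edge from $X$ that preserves $u$ does not increase $u'$, so it stays in $X$. A Min edge
from $X$ that preserves $u'$ does not decrease $u$, so it stays in $X$ too. Hence $X$ is a plateau of both,
with $u(X)>u'(X)$. Now (P1) for $u$ contradicts (P2) for $u'$.

Let $a\in(0,1)$ be a value of an exact $u$. If $u^{-1}(a)$ were closed under chance moves, both (P1) and
(P2) would apply to it. So it contains a chance vertex $x_a$ with a successor of different value, and
therefore with one of larger value. The rows of the vertices $x_a$ define a Markov chain on the values of
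$u$, absorbing at $0$ and $1$. Every other state moves up with positive probability, so the chain is
absorbed almost surely. The averaging equations at the vertices $x_a$ are thus a nonsingular linear system
for these values. Cramer's rule bounds their size.
\end{proof}

\begin{lemma}[Finite value]\label{lem:exact}
The value for pure controllers, the value for all controllers, and the ordinary value $w$ of
$A\wedge B'\wedge\Fin(T)$ in $G^\toss$, restricted to $V$, are all exact. Hence they coincide.
\end{lemma}
\begin{proof}
Let $v$ be either of the first two values.

\emph{(P2) for $v$.} Suppose that $X$ satisfies the hypotheses of (P2) and is won. Play a pure SAS
controller of $G|X$. If Min leaves $X$, switch to a sure controller with guarantee above $v(X)$. There are
finitely many exits, so the combined controller is sure and has guarantee above $v(X)$. This is impossible.

\emph{(P1) for $v$.} Choose $a'\in[0,v(X))$ that bounds $v$ at the targets of all Max edges leaving $X$.
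Take a sure controller from $x\in X$ with guarantee $a''>a'$ and mode set $M$. Confine Min to edges inside
$X$, and let $E$ be the event that the play stays in $X$ and satisfies $B$. For a supported history $h$, let
$e(h)$ be the infimum of $\Pr[E\mid h]$ over confined Min strategies. After an exit by Max, Min can hold him
arbitrarily close to $a'$ or below. Hence $e(x)\ge a''-a'>0$.

Put $\beta=\sup_he(h)$, and let $h_t$ be the history at time $t$. Against any confined $\tau$, the process
$e(h_t)$ is a bounded submartingale. It is at most $\Pr^\tau[E\mid h_t]$, which tends almost surely to
$\mathbf1_E$. So its limit is at most $\beta\mathbf1_E$, and $e(x)\le\beta\Pr^\tau[E]$. Taking the infimum over
$\tau$ gives $e(x)\le\beta e(x)$. Thus $\beta=1$.

If $e(h)>1-\epsilon$, some mode has conditional probability at least $1/|M|$ after $h$. From that product
state, $E$ fails with probability at most $|M|\epsilon$ against every confined strategy. There are finitely many
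product states, so from one of them $E$ holds almost surely against every confined strategy. Started there, the
controller never leaves $X$ and is SAS in $G|X$.

\emph{The toss game.} At a former chance vertex, the gadget is worth the minimum of $w$ over the successors and
the toss is worth their average. So $w$ is a Bellman solution of $G$.

For (P2), suppose that $X$ is won. By Lemma~\ref{lem:forecast}, Max wins over $X$ from some vertex without tossing,
as long as Min stays in $X$. He switches to an optimal strategy if she leaves. This guarantees more than $w(X)$, a
contradiction.

For (P1), take a pure optimal controller from a vertex of $X$, and confine Min to $X$. All vertices over $X$ have
value $w(X)$. By induction along histories, the residual guarantee stays equal to $w(X)$ and Max stays over $X$. A
bottom SCC of this confined product is an end component with positive guarantee, so it contains no vertex of $T$.
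Min can enforce each play from it with probability one, so all these plays satisfy $A\wedge B'$. By
Lemma~\ref{lem:forecast}, $X$ is won.
\end{proof}

\section{Endpoints and upper bounds}\label{app:upper}
\begin{lemma}[One-sided endpoint tests]\label{lem:endpoint}
Fix a regime, a feasible game and a Bellman solution $u$.
\begin{enumerate}
\item If $u\le v$ and $K_u$ has an SAS strategy of the regime from $s$, then a pure sure strategy of the regime
guarantees $u(s)$ in $G$.
\item If $u\ge v$ and $u(s)\in I(s)$, then $K_u$ has an SAS strategy of the regime from $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemmas~\ref{lem:fair} and~\ref{lem:override}, take a pure SAS strategy. Follow it until Min takes an edge
$x\to y$ with $u(y)>u(x)$. Since $v(y)>u(x)$, Lemmas~\ref{lem:vinf} and~\ref{lem:exact} give a pure sure strategy
from $y$ with guarantee at least $u(x)$. Switch to it. The result is sure.

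The value of $u$ along the play, frozen at $u(x)$ on a switch, is a bounded martingale. Call its limit $U$. Without a
switch, almost surely $B$ holds or $U=0$. After a switch, $B$ has conditional probability at least $U$. So
$\Pr[B]\ge\mathbb E\,U=u(s)$.

(2) Take a sure strategy with guarantee at least $u(s)$. Its residual guarantee satisfies $g(h)\le v(x)\le u(x)$,
where $x$ is the last vertex of $h$. Equality holds at the start, and it propagates while Min preserves $u$. At a Max
vertex, $g(h)$ is an average of terms $g(hy)\le u(y)\le u(x)$, so all supported moves give equalities. At a chance
vertex, the terms $g(hy)\le u(y)$ have equal averages, so they agree. On a preserving Min edge,
$g(h)\le g(hy)\le u(y)=u(x)$.

So the strategy is a sure strategy of $K_u$, and against every Min strategy there, $\Pr[B\mid h]\ge u(x)$. By
L\'evy's zero--one law, $B$ holds on almost every play on which $u^{-1}(0)$ does not recur.
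\end{proof}

Taking $u=v$ completes the proof of Theorem~\ref{thm:remove}. It also shows that randomization changes neither the
value nor its attainment.

\begin{lemma}[Ordinary conjunctions]\label{lem:ordinary}
Consider ordinary games whose objective is the conjunction of two conditions from one cell of
Theorem~\ref{thm:class}. Their values have polynomial bit length and are computable in polynomial space. In an SSG
cell they are computable in polynomial time with an SSG oracle. Strict and non-strict upper bounds on them have NP
certificates in a coNP cell. Strict and non-strict lower bounds have NP certificates in an NP cell.
\end{lemma}
\begin{proof}
By (O1), an ordinary value is $v^\fin$ for the hard condition true. So it is the unique exact solution, and
Lemma~\ref{lem:unique} bounds its size. In polynomial space, enumerate all vectors of that size and check the Bellman
equations, (P1) and (P2). Whether a plateau is won is decided by Lemma~\ref{lem:fair} and (O3).

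The SSG cells follow from (O4). In a coNP cell the conjunction is Streett. Guess a positional Min strategy and evaluate
the remaining MDP by (O2).

In an NP cell the objective is Rabin and fixed-index parity. Let $S$ meet $r$ of the Rabin sets $E_j$ and contain $p$
distinct priorities. We claim that $m(S)\le\binom{r+p}{p}$, by induction on $|S|$. Only accepted $S$ need an argument.
For each conjunct, the violating sets are closed under union. So $S$ has at most two children, one for each conjunct.
The child violating the Rabin condition avoids some $E_j$ that $S$ meets. The other avoids the largest priority of $S$.
Pascal's rule proves the claim.

By (O1), Max therefore has a pure optimal controller of polynomial size. Guess it. In its product, Min maximizes a
disjunction of two Streett conditions, which (O2) evaluates.
\end{proof}

\begin{proof}[Upper bounds in Theorem~\ref{thm:class}]
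The set $W$ is the winning region of the chance-free game for $A$. By Theorem~\ref{thm:remove}, the values on $G|W$ and
the SAS tests are given by ordinary games from the same cell. So we can compute $W$, then $v$, and then test $K_v$ at
$s$. In the NP and coNP cells, values are found by binary search and rational reconstruction. Together with
Lemma~\ref{lem:ordinary}, this gives all upper bounds except thresholds in NP and coNP.

For those we cannot compute $W$ or $v$, so we guess them. Let $U\ni s$ be closed under Min and chance moves. Build a
feasible game $G^U$ on $U$: subdivide every edge inside $U$ by a Max vertex that may resign to $\bot$, and redirect Max
edges leaving $U$ to $\bot$. If $U\supseteq W$, then $I_G(s)\subseteq I_{G^U}(s)$. If $U\subseteq W$, the reverse
inclusion holds, because a fallback can replace resignation. Below, $v$ and $K_u$ refer to $G^U$.

\emph{NP cells.} Guess $U$ and certify $U\subseteq W$. Guess a Bellman solution $u$ of $G^U$ and certify $u\le v$. Accept
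if $u(s)>q$. In the non-strict version, also accept if $u(s)=q$ and an SAS strategy from $s$ in $K_u$ is certified.

\emph{coNP cells.} A no-instance is certified by $s\notin W$, or as follows. Guess $U$ and certify that no vertex outside
$U$ is in $W$. Guess a Bellman solution $u$ of $G^U$ and certify $u\ge v$. In the strict version, require $u(s)\le q$. In
the non-strict version, require $u(s)<q$, or else $u(s)=q$ and a certificate that $K_u$ has no SAS strategy from $s$.

Lemma~\ref{lem:ordinary} supplies all these certificates. Lemma~\ref{lem:endpoint} gives soundness, and it gives
completeness for $U=W$ and $u=v$.
\end{proof}

\section{Lower bounds}\label{app:lower}
Call a vertex \emph{sharp with value} $\alpha$ if a pure sure controller guarantees $\alpha$ there and the ordinary value
of $A\wedge B$ is at most $\alpha$. Then $I=(-\infty,\alpha]$ in both regimes. The sinks $\top$ and $\bot$ are sharp. A fair
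coin between two sharp vertices is sharp with the average value.

\begin{lemma}[Retry]\label{lem:retry}
In Figure~\ref{fig:retry}, let $a$ and $r$ be sharp with values $\alpha$ and $\rho>0$. In both regimes, the value at $s$ is
attained iff $\alpha<\rho$.
\end{lemma}
\begin{proof}
No sure strategy supports the play in which all trials fail. So after some number $N$ of failures it stops with
probability one, and its guarantee at $t$ is at most $(1-2^{-N})\rho$. A pure controller achieves this bound for each $N$.
Hence $I(s)=(-\infty,\alpha]\cap(-\infty,\rho)$.
\end{proof}

\subsection{A game on clauses and literals}
A \emph{query} is a quantified CNF formula with variables $y_k,\dots,y_1$, from outermost to innermost. It may also contain
\emph{parameters} with fixed truth values. At a hub vertex, Refuter picks a clause, and Prover then picks one of its
literals. A parameter literal ends the play, and Prover wins iff it is true. Any other literal is a vertex that leads back
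to the hub.

In an infinite play, the \emph{leading} variable is the one of largest index with a recurring literal. The play is
\emph{split} if both its literals recur. Prover wins if the leading variable is universal and the play is split, or if it is
existential and the play is not split.

\begin{lemma}[Clause game]\label{lem:clause}
Prover has a pure finite-memory winning strategy if the query is true, and Refuter has one if it is false. Prover's condition
on infinite plays is the conjunction of a Rabin and a parity condition. If all variables are existential, it is a Rabin
condition, and Refuter's condition is the conjunction of two parity conditions.
\end{lemma}
\begin{proof}
If the query is true, Prover maintains a satisfying assignment in which the existential variables are given by Skolem
functions of the outer universal ones. He always picks a true literal. If its variable is universal, he flips that variable
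and recomputes the existential ones. Eventually the universal variables outside the leading variable are constant. An
existential leading variable is then constant, so the play is not split. A universal one changes exactly when it is picked,
so the play is split.

If the query is false, Refuter maintains a falsifying assignment in the same way, with the quantifiers exchanged. She always
picks a false clause, and flips an existential variable when it is picked. A universal leading variable is eventually
constant, and an existential one alternates. So she wins.

Let $H_l$ be the set of literals of index above $l$. For universal $y_l$, take the Rabin disjunct
$\Inf(\{\neg y_l\})\wedge\Fin(H_l)$. For existential $y_l$, take $\Inf(\{\lambda\})\wedge\Fin(H_l\cup\{\neg\lambda\})$ for both of
its literals $\lambda$. Give $\neg y_l$ priority $2l-1$ if $y_l$ is universal, and give every other literal of index $l$ priority
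$2l$. For a universal leading variable, the two conditions say that $\neg y_l$ and $y_l$ recur, respectively. For an existential
one, parity holds and the Rabin condition says that the play is not split.

If all variables are existential, this parity condition is trivial. Refuter's condition is then that the play is split. This is
the conjunction of the parity condition with priorities $2l$ on $y_l$ and $2l-1$ on $\neg y_l$, and its mirror image.
\end{proof}

\subsection{Writing the answers in binary}
Let $\psi_1,\dots,\psi_m$ be queries, where the parameters of $\psi_i$ are the truth values $\beta_1,\dots,\beta_{i-1}$ of the
earlier queries. Give Max the same role in all their clause games. Put $b_i=\beta_i$ if he is Prover, and $b_i=1-\beta_i$ if he is
Refuter. Thus $b_i=1$ iff Max wins game $i$. Put $\ell_i=\sum_{j\le i}b_j2^{-j}$. Without evaluating any query, we build sharp
vertices with the following values, for $1\le j\le i$:
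\[
 \lo_i:\ \ell_i,\qquad \hi_i:\ \ell_i+2^{-i},\qquad
 \pos_{i,j}:\ \ell_i+b_j2^{-i},\qquad \nega_{i,j}:\ \ell_i+(1-b_j)2^{-i}.
\]
Start with $\lo_0=\bot$ and $\hi_0=\top$.

At stage $i$, add the clause game of $\psi_i$, with hub $g_i$. Send the parameter literal $\beta_j$ to $\pos_{i-1,j}$ and its negation
to $\nega_{i-1,j}$. In either role, such an exit has the value of $\hi_{i-1}$ if it is a win for Max, and that of $\lo_{i-1}$ otherwise.
At the hub and at each clause, give the owner one more edge: to $\lo_{i-1}$ for Max, and to $\hi_{i-1}$ for Min. We arrange below that
$A\wedge B$ is Max's winning condition on the plays that stay in this clause game.

If $b_i=1$, Max plays his winning strategy and continues optimally after an exit. This is sure and secures the value of $\hi_{i-1}$. Min
holds him to that value by taking her extra edge at once. If $b_i=0$, Min's winning strategy allows only exits with the value of
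$\lo_{i-1}$ and infinite plays that violate $A\wedge B$. Max secures that value by taking his extra edge at once. So $g_i$ is sharp with
value $\ell_{i-1}+b_i2^{-(i-1)}$.

Let $\lo_i,\hi_i,\pos_{i,j},\nega_{i,j}$, for $j<i$, be fair coins between $g_i$ and the corresponding vertex of stage $i-1$. Put
$\pos_{i,i}=g_i$, and let $\nega_{i,i}$ be a fair coin between $\lo_{i-1}$ and $\hi_{i-1}$. These vertices have the required values, and the
arena has polynomial size. Finally attach Figure~\ref{fig:retry} with $a=\pos_{m,m}$ and $r=\nega_{m,m}$. Then
\begin{equation}\label{eq:bits}
 v(g_1)=b_1,\qquad v(\lo_m)=\sum_{j\le m}b_j2^{-j},\qquad v(s)\text{ is attained}\iff b_m=0 .
\end{equation}

\begin{proof}[Lower bounds in Theorem~\ref{thm:class}]
Every play ends in one clause game, in a sink or in the retry loop. So the conditions of the different clause games combine within their
format. Lemma~\ref{lem:clause} allows the following choices, with the two formats in either order.
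\begin{center}
\begin{tabular}{@{}lll@{}}\toprule
Formats & Queries & Role of Max\\\midrule
parity and parity, or Streett and fixed index & existential & Refuter\\
Rabin and fixed index & existential & Prover\\
Rabin and parity, or EL and fixed index & arbitrary & Prover\\\bottomrule
\end{tabular}
\end{center}
A fixed-index side is true on the clause games. It is $\Fin(\{t\})$ when hard and $\Fin(\{\bot\})$ when soft. Each NP, coNP or PSPACE cell
contains one of these cases with the same table entry. A single query and the threshold $1/2$ at $g_1$ give coNP-, NP- and PSPACE-hardness,
respectively.

Computing the lexicographically largest satisfying assignment of a formula $\varphi$, or zero if there is none, is $\FPNP$-complete. Its last
bit is $\PNP$-complete~\cite{Kre88}. We may take $\varphi$ in CNF, by appending Tseitin variables and then a copy of the last original
variable. Let $\psi_i$ ask whether $\varphi$ has a satisfying assignment that begins with $\beta_1,\dots,\beta_{i-1},1$. Then
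$\beta_1\dots\beta_m$ is the required assignment. By~\eqref{eq:bits} and closure under complement, we get both remaining lower bounds in the
NP and coNP cells. In the PSPACE cells, use one quantified formula for each output bit of a polynomial-space computation.

For the SSG cells, take a simple stochastic game with absorbing target $\top$ and value $\rho_0$ at its start. Let $A=\Fin(\{t\})$ and let
$B=\Fin(V\setminus\{\top\})$. Its start is sharp, which handles thresholds and exact values. For attainment, follow \cite[Appendix~I.7]{YT26}.
In Lemma~\ref{lem:retry}, let $a$ have value $3/4$ and let $r$ be a fair coin between $\top$ and that start. The value is attained iff
$\rho_0>1/2$.
\end{proof}

\section{Memory bounds}\label{app:memory}
\subsection{Chance-free Muller games}
\begin{lemma}[A uniformly hard game]\label{lem:hard}
There is a chance-free game $H$ with at most $n$ vertices that Max wins from every vertex, but from no vertex with fewer than $\mu(n)$ modes.
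Moreover, $\mu(n)\le n\,\mu(n-1)$ for $n\ge2$.
\end{lemma}
\begin{proof}
Among games won everywhere by Max that need $\mu(n)$ modes, let $H$ have the smallest vertex set $V$. Suppose that a controller with fewer modes
wins from some vertex. It then wins, with suitable initial modes, from the whole set $Y$ of vertices that it can reach. Max also wins everywhere
in $V\ominus Y$, with fewer than $\mu(n)$ modes by minimality. When he approaches $Y$, the play never returns to an earlier part. So the two
controllers can share their modes, with a reset on entering $Y$. This contradicts the choice of $H$.

If $V$ is accepted, approaching its singletons cyclically wins $H$ with $n\,\mu(n-1)$ modes. Otherwise a bottom SCC of a winning product projects
onto a proper subset that Min cannot leave and within which Max wins. Its vertices are won with $\mu(n-1)$ modes, so $\mu(n)\le\mu(n-1)$.
\end{proof}

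\begin{lemma}[Bell growth]\label{lem:bell}
$\mu(n)\le\Bell(n+1)$, and $\mu(n)=\bigl((1+o(1))\,n/(e\ln n)\bigr)^n$.
\end{lemma}
\begin{proof}
\emph{Upper bound.} By induction, $m(S)\le\Bell(|S|)$ for rejected $S$ and $m(S)\le\Bell(|S|+1)$ for accepted $S$. The children of a rejected set
are smaller accepted sets. For an accepted set, the sum over its children is at most $\sum_i\binom{|S|}{i}\Bell(i)=\Bell(|S|+1)$. Now use (O1) and
$\ln\Bell(n)=n(\ln n-\ln\ln n-1+o(1))$~\cite{dB58}.

\emph{Lower bound.} Let $k=rj$. At a hub, Min picks one of $k$ letter vertices. Max then picks one of the number vertices $1,\dots,r$, and the play
returns to the hub. If the set of recurring letters is $L$, Max wins iff the largest recurring number is $\lceil|L|/j\rceil$. He wins by keeping the
letters in move-to-front order and answering a letter at position $p$ with $\lceil p/j\rceil$.

Fix a pure winning controller. Its rounds form a graph on the modes reachable at the hub. For a set $L$ of letters, an \emph{$L$-class} is a bottom SCC
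of the rounds with letters in $L$. Min can tour all these rounds of an $L$-class. So if $|L|=ij$, the largest number in them is $i$.

Classes of distinct sets $L,L'$ of size $ij$ are disjoint. Otherwise Min could tour both, making more than $ij$ letters recur with largest number $i$.
Each $L$-class contains an $L'$-class for every nonempty $L'\subseteq L$. So the controller has at least
\[
 \prod_{i=2}^r\binom{ij}{j}=\frac{k!}{(j!)^r}\ \ge\ r^k\Big/\binom{k+r-1}{r-1}
\]
modes, where the inequality holds because this is the largest multinomial coefficient.

Take $j=\lceil\ln n\rceil$ and $r=\lfloor(n-1)/(j+1)\rfloor$. The game has at most $n$ vertices, $r=(1+o(1))n/\ln n$, and $k=n-r-O(\log n)$. The binomial
coefficient is $e^{o(n)}$, and $k\ln r=n(\ln n-\ln\ln n-1+o(1))$.
\end{proof}

\subsection{The two factors multiply}
\begin{proof}[Proof of Theorem~\ref{thm:memory}]
\emph{Upper bound.} We use \cite[Theorem~D.9, with the mode count of Lemma~D.2]{YT26}. It builds a pure controller that is sure on $W$ and attains at every
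start where a pure controller can, with at most
\[
 2(n+1)\,Q\,\lceil\log_2(2R)\rceil\cdot n\,M(n+1)+n\,M(n)
\]
modes. Here $M(i)$ enters only as a bound on the modes of a pure SAS controller, when one exists, on an arena with at most $i$ vertices and two Muller
conditions. By Lemma~\ref{lem:fair} we may take $M=\mu$. Lemma~\ref{lem:hard} then gives the stated bound.

\emph{The lower-bound game.} Let $R\ge2$, and let $n$ be so large that $\mu(n-6)>n$. Take $H$ from Lemma~\ref{lem:hard} for $n-6$, and fix a vertex $h$ of $H$.
Add six vertices $s,a,t,c,\top,\bot$. At $s$, Min chooses between $h$ and the sink $a$. Every Min vertex of $H$ gets an edge to $t$. There Max stops at $\bot$
or tries $c$, which leads to $\top$ with probability $1/Q$ and to $h$ otherwise. The hard condition accepts the three sinks and the accepted sets of $H$. The
reward is $0$ at $\bot$, is $1-1/R$ at $a$, and is $1$ otherwise. By winning $H$ and allowing enough trials, a pure controller attains the value $1-1/R$ at $s$.

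\emph{Counting classes.} Let a possibly randomized sure controller with mode set $M$ attain this value. Restrict its product to the vertices and edges of $H$,
and call the bottom SCCs \emph{classes}. Choosing one possible move and update at each state of a class gives a pure controller that wins $H$ from some vertex.
So each class has at least $\mu(n-6)$ states, and the number of classes is
\[
 N\le n|M|/\mu(n-6).
\]
Each class contains a Min vertex. Otherwise its projection is an accepted strongly connected set of Max vertices, which Max could tour with $n$ modes. No supported
play leaves a class through $t$ and later returns to it, since repeating that cycle would violate the hard condition.

\emph{Forcing a stop.} Min moves to $h$ and plays in rounds. In each round she moves uniformly at random in $H$ for a long time, and then goes to $t$ at her next
turn. If she waits long enough, each round enters a class with conditional probability at least $1-\delta$, for any given $\delta>0$. With probability at least
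$(1-\delta)^{N+1}(1-1/Q)^N$, every round played among the first $N+1$ enters a class and none of the first $N$ trials succeeds. Since no class can repeat, Max has
stopped on this event.

Letting $\delta\to0$, attainment requires $(1-1/Q)^N\le1/R$. Hence $N\ge(Q-1)\ln R$. By Lemma~\ref{lem:hard},
\[
 |M|\ \ge\ \mu(n-6)\,(Q-1)\ln R\,/\,n\ \ge\ n^{-7}\mu(n)\,(Q-1)\ln R .
\]
If $R=1$ and $Q\ge4$, make $a$ a fair coin between $\top$ and $\bot$, and use success probability $1/\lfloor Q/2\rfloor$. The same argument gives
$N\ge(\lfloor Q/2\rfloor-1)\ln2$. If $R=1$ and $Q<4$, the game $H$ alone suffices.
\end{proof}

\section{Closest techniques}\label{app:credit}
\paragraph*{Qualitative tests.}
Replacing chance by a fair adversary is known for games without a sure constraint~\cite{CHJ08,BMMSS}. Lemma~\ref{lem:fair} shows that, with one, it characterizes
finite memory. Its induction is the usual recursion for Muller games~\cite{Zie98}. Chance-free gadgets go back to~\cite{CAH05}, and were used with a sure parity
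condition in~\cite{CP19}. Lemma~\ref{lem:forecast} adapts the MDP gadget of \cite[Lemma~H.1]{YT26} to games. Growing deadlines come from~\cite{BRR17}, and the proof of
Lemma~\ref{lem:override} follows the recursion of~\cite{DG26}.

\paragraph*{Values and endpoints.}
Characterizing values by qualitative tests on value classes is standard for ordinary games~\cite{Cha12,DGG25}, as is switching after Min's first deviation~\cite{GH08}.
The endpoint test, and certificates that guess the sure region and a potential, are due to~\cite{YT26} for pure controllers.

\paragraph*{Lower bounds.}
The clause game adapts the reductions of~\cite{HD05} and~\cite{CHP07}. Storing answers in differences of unknown values, and reading the last one by a retry, are ideas
of~\cite{YT26}; our binary encoding simplifies their lotteries. The letter game is a version, with blocks of letters, of the factorial example of~\cite{DJW97}. The count
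of trials extends \cite[Theorem~D.10]{YT26}.

\begin{thebibliography}{99}\small
\bibitem{AM09} D.~Andersson and P.~B. Miltersen. The complexity of solving stochastic games on graphs. ISAAC 2009.
\bibitem{BMMSS} T.~Banerjee, R.~Majumdar, K.~Mallik, A.-K. Schmuck and S.~Soudjani. Fast symbolic algorithms for omega-regular games under strong transition fairness. arXiv:2202.07480.
\bibitem{BRR17} R.~Berthon, M.~Randour and J.-F. Raskin. Threshold constraints with guarantees for parity objectives in Markov decision processes. ICALP 2017.
\bibitem{dB58} N.~G. de Bruijn. \emph{Asymptotic Methods in Analysis}. North-Holland, 1958.
\bibitem{Cha12} K.~Chatterjee. The complexity of stochastic M\"uller games. \emph{Inf. Comput.} 211:29--48, 2012.
\bibitem{CAH05} K.~Chatterjee, L.~de Alfaro and T.~A. Henzinger. The complexity of stochastic Rabin and Streett games. ICALP 2005.
\bibitem{CH08} K.~Chatterjee and T.~A. Henzinger. Reduction of stochastic parity to stochastic mean-payoff games. \emph{Inf. Process. Lett.} 106, 2008.
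\bibitem{CHJ08} K.~Chatterjee, T.~A. Henzinger and B.~Jobstmann. Environment assumptions for synthesis. CONCUR 2008.
\bibitem{CHP07} K.~Chatterjee, T.~A. Henzinger and N.~Piterman. Generalized parity games. FoSSaCS 2007.
\bibitem{CP19} K.~Chatterjee and N.~Piterman. Combinations of qualitative winning for stochastic parity games. CONCUR 2019.
\bibitem{Con92} A.~Condon. The complexity of stochastic games. \emph{Inf. Comput.} 96, 1992.
\bibitem{DGG25} L.~Doyen, P.~Gaba and S.~Guha. Expectation in stochastic games with prefix-independent objectives. CONCUR 2025.
\bibitem{DG26} L.~Doyen and S.~Guha. Algorithm and strategy construction for sure-almost-sure stochastic parity games. arXiv:2601.03381, 2026.
\bibitem{DJW97} S.~Dziembowski, M.~Jurdzi\'nski and I.~Walukiewicz. How much memory is needed to win infinite games? LICS 1997.
\bibitem{GH08} H.~Gimbert and F.~Horn. Optimal strategies in perfect-information stochastic games with tail winning conditions. Preprint, 2008.
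\bibitem{HD05} P.~Hunter and A.~Dawar. Complexity bounds for regular games. MFCS 2005.
\bibitem{Kre88} M.~W. Krentel. The complexity of optimization problems. \emph{J. Comput. Syst. Sci.} 36, 1988.
\bibitem{OAI26} OpenAI. Turn-based stochastic mean-payoff games in deterministic quasipolynomial time. Preprint, github.com/openai/math, 2026.
\bibitem{YT26} T.~Yamauchi and K.~Tei. Attaining optimal values under sure constraints. arXiv:2611.09244, 2026.
\bibitem{Zie98} W.~Zielonka. Infinite games on finitely coloured graphs with applications to automata on infinite trees. \emph{Theor. Comput. Sci.} 200, 1998.
\end{thebibliography}
\end{document}
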